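\documentclass[a4paper,12pt]{article}
\title{Long intervals on which $\pi(x)$ exceeds $\mathrm{li}(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\re}{Re}
\begin{document}
\maketitle

\textbf{Abstract.}
We prove unconditionally that the longest subinterval of $[2,Y]$ throughout which $\pi(x)>\li(x)$ has length $Y^{1-o(1)}$. On the Riemann Hypothesis its length is $\gg Y/(\log Y)^4$, and the inequality holds for more than $10^{286}$ consecutive integers below $1.4\times10^{316}$.

\section{Introduction}

Littlewood \cite{Lit} proved in 1914 that $\pi(x)-\li(x)$ changes sign infinitely often. More precisely, it exceeds a positive multiple of $\sqrt x\log\log\log x/\log x$ for arbitrarily large $x$. Once $\pi(x)$ has overtaken $\li(x)$, for how long can it stay ahead? Write
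\[
\ell(Y):=\sup\{\,y_2-y_1:\ 2\leqslant y_1\leqslant y_2\leqslant Y,\ \pi(x)>\li(x)\text{ for all }x\in[y_1,y_2]\,\}.
\]

Since $\pi$ never decreases, a lead of size $M$ at $x$ lasts for a distance $M\log x$. Littlewood's theorem thus gives intervals of length $\gg\sqrt x\log\log\log x$. The same observation supplies the runs of consecutive integers in the numerical work of Lehman \cite{Leh}, Bays and Hudson \cite{BH}, and Chao and Plymen \cite{CP}. The last of these papers obtains $10^{154}$ consecutive integers near $1.398\times10^{316}$. If the Riemann Hypothesis (RH) is true, this device can never give a length beyond $O(\sqrt x\log^2x)$, and I know of no earlier result which does.

More is known about measure. On RH the set where $\pi(x)>\li(x)$ has positive lower logarithmic density \cite{RS}, and there are unconditional oscillation theorems in measure \cite{BRS}. Such results allow the set to be broken into very short pieces. Our first theorem determines the exponent of $\ell(Y)$.

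\begin{theorem}[Main Theorem]\label{main}
For every $\epsilon>0$ and all sufficiently large $Y$, we have $\ell(Y)\geqslant Y^{1-\epsilon}$.
\end{theorem}

\begin{theorem}\label{rh}
Assume RH. There is a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] For all sufficiently large $Y$, we have $\ell(Y)\geqslant cY/(\log Y)^4$.
\item[(ii)] The set of $X$ such that $\pi(x)>\li(x)$ throughout $[X,X+cX/(\log X)^3]$ has positive lower logarithmic density.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{num}
Assume RH. There are more than $10^{286}$ consecutive integers $n<1.4\times10^{316}$ with $\pi(n)>\li(n)$.
\end{theorem}

\begin{remark}
Presumably $\ell(Y)\gg Y$. We do not prove this, even on RH. One obstacle is that RH is not known to exclude gaps between primes of order $\sqrt x\log x$, and one such gap would wipe out a lead of the expected size.
\end{remark}

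The plan of the proof is that of Hall \cite{Hall} for gaps between zeros of $\zeta(s)$: frequent zeros force an inequality of Wirtinger's type, and mean values contradict it. The dyadic argument in Lemma \ref{wirt} is essentially the one used by Heath-Brown and Tsang \cite{HT} for the divisor problem; see also \cite{BC}. Mean squares such as (\ref{local}) and (\ref{long}) go back to Selberg \cite{Sel}. The extra difficulty in Theorem \ref{main} is that the order of magnitude of $\pi(x)-\li(x)$ is unknown. We shall see that the unknown exponent enters both sides of the inequality and cancels.

\section{Tools for the proofs of Theorems \ref{main}--\ref{num}}

\subsection{Introducing the functions $E$, $R$ and $F$}

As usual $\psi$ and $\vartheta$ are Chebyshev's functions, $\Pi(x)=\sum_{p^k\leqslant x}1/k$, and $\rho=\beta+i\gamma$ runs over the non-trivial zeros of $\zeta(s)$, with multiplicity. We put $y^+=\max(y,0)$ and $\Theta=\sup_\rho\beta$.

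\begin{definition}
For $u>0$ let
\begin{align*}
E(u)&:=\pi(e^u)-\li(e^u),\\
R(u)&:=\Pi(e^u)-\int_0^u\frac{e^t-1}{t}\,dt,\\
F(u)&:=e^{-u/2}\big(\psi(e^u)-e^u+\log2\pi+\tfrac12\log(1-e^{-2u})\big).
\end{align*}
\end{definition}

The integral in the definition of $R$ differs from $\li(e^u)-\log u$ by a constant. Hence
\begin{equation}\label{RE}
R(u)=E(u)+O(e^{u/2})\qquad(u\geqslant1).
\end{equation}
On RH, Theorem 13.2 of \cite{MV} gives
\begin{equation}\label{FE}
ue^{-u/2}E(u)=F(u)-1+O(1/u)\qquad(u\geqslant1).
\end{equation}
We shall work with $F$ if RH is true and with $R$ if it is false.

\subsection{Main Assumption}

Given an interval $I=[a,b]$ with $a\geqslant1$ and a number $0<\delta\leqslant1$, define
\[
\mathcal B:=\{u\in I:\ E(v)\leqslant0\text{ for some }v\in[u,u+\delta)\}.
\]

\noindent\textbf{Main Assumption}: $\mathcal B=I$.

\medskip
If the Main Assumption fails, then $\pi(x)>\li(x)$ on $[e^u,e^{u+\delta})$ for some $u\in I$, and so
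\begin{equation}\label{conclusion}
\ell(e^{b+\delta})\geqslant\delta e^a.
\end{equation}
Our task is therefore to refute it with $\delta$ as large as possible.

\subsection{A one-sided substitute for Wirtinger's inequality}

For a smooth function $g$ vanishing in every interval of length $\delta$, Wirtinger's inequality bounds $\int g^2$ by $(\delta/\pi)^2\int g'^2$. Our functions have jumps, so we replace the derivative by differences. Put
\[
D(h):=\int_a^{b+\delta}|g(w+h)-g(w)|^2\,dw,\qquad h_j:=2^{-j}\delta .
\]

\begin{lemma}\label{wirt}
Let $J$ be a positive integer with $h_J\leqslant e^{-b-1}$. Let $g$ be real-valued and square-integrable on $[a,b+2]$, and let $\kappa$ be a number such that
\begin{equation}\label{kappa}
g(w)\leqslant\kappa\quad\text{whenever $w\in[a,b+1]$ and $E(w)\leqslant1$.}
\end{equation}
Then
\begin{equation}\label{wirtineq}
\big\|(g-\kappa)^+\big\|_{L^2(\mathcal B)}\leqslant\sqrt\delta\,\sum_{j=1}^J\Big(\frac{D(h_j)}{h_j}\Big)^{1/2}.
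\end{equation}
\end{lemma}

\begin{proof}
Let $u\in\mathcal B$, and choose $v\in[u,u+\delta)$ with $E(v)\leqslant0$. The first $J$ binary digits of $(v-u)/\delta$ give a point
\[
w=u+\sum_{j=1}^Jd_jh_j,\qquad d_j\in\{0,1\},
\]
with $0\leqslant v-w<h_J$. Since $\pi$ is non-decreasing,
\[
E(w)\leqslant E(v)+\int_w^v\frac{e^t}{t}\,dt\leqslant h_Je^{b+1}\leqslant1.
\]
Thus $g(w)\leqslant\kappa$. Now go from $u$ to $w$ by adding the terms $d_jh_j$ in order. The $j$th step starts at $u+2kh_j$ for some integer $0\leqslant k<2^{j-1}$. Therefore
\[
g(u)-\kappa\leqslant\sum_{j=1}^J\Big(\sum_{0\leqslant k<2^{j-1}}\big|g(u+2kh_j+h_j)-g(u+2kh_j)\big|^2\Big)^{1/2}.
\]
The square of the $j$th term has integral over $I$ at most $2^jD(h_j)=\delta D(h_j)/h_j$. Minkowski's inequality completes the proof.
\end{proof}

\section{From Lemma \ref{wirt} to Theorems \ref{main}--\ref{num}}

\subsection{Estimates for the two sides of (\ref{wirtineq})}

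We state here the mean values that we need. They are proved in Section \ref{integrals}.

\begin{proposition}\label{propRH}
Assume RH. For $0<h\leqslant10^{-10}$ and $V\geqslant1$,
\begin{align}
\int_V^{V+1}|F(u+h)-F(u)|^2\,du&\leqslant2100\,h\log^2(2/h),\label{local}\\
\int_V^{3V}|F(u+h)-F(u)|^2\,du&\ll h\log(2/h)\,\big(V+\log(2/h)\big).\label{long}
\end{align}
Moreover, with $\phi(y)=\min((y-2)^+,1)$, there are constants $A,c_0>0$ such that
\begin{equation}\label{lowerRH}
\int_V^{V+A}\phi(F(u))^2\,du\geqslant c_0\qquad(V\geqslant1).
\end{equation}
\end{proposition}

\begin{proposition}\label{propnot}
Suppose that $\Theta>1/2$. Fix $0<\epsilon<1/4$ and put
\[
\eta=\min\Big(\frac{\epsilon^2}{10},\frac{\Theta-1/2}{20}\Big),\qquad\sigma=\Theta+\eta,\qquad g(u)=e^{-\sigma u}R(u).
\]
Then for $0<h\leqslant1$,
\begin{equation}\label{uppernot}
\int_0^\infty|g(u+h)-g(u)|^2\,du\ll h\log^2(2/h).
\end{equation}
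For all large $V$, with $I=[(1-\epsilon)V,(1+\epsilon)V]$,
\begin{equation}\label{lowernot}
\|g^+\|_{L^2(I)}\gg e^{-5\eta V}.
\end{equation}
The implied constants do not depend on $h$ or $V$.
\end{proposition}

\subsection{Obtaining Theorem \ref{rh}}

Let $V$ be large, and take $g=F$, $\kappa=2$ and $J=\lceil4V\rceil$. Our intervals $I$ will lie in $[V,2V]$. Hence $h_J\leqslant e^{-b-1}$, and (\ref{kappa}) follows from (\ref{FE}). Let $c_1$ be a small positive constant. For both choices of $\delta$ below we have $\log(2/h_j)\leqslant4V$ for all $j\leqslant J$, once $V$ is large enough.

For (i), take $I=[V,V+A]$ and $\delta=c_1V^{-4}$. By (\ref{local}) we have $D(h_j)/h_j\ll V^2$, so the right side of (\ref{wirtineq}) is $\ll\sqrt\delta\,V^2=\sqrt{c_1}$. Under the Main Assumption the left side is at least $\sqrt{c_0}$, by (\ref{lowerRH}). This is impossible if $c_1$ is small. Now (i) follows from (\ref{conclusion}) with $V=\log Y-A-1$.

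For (ii), take $I=[V,2V]$ and $\delta=c_1V^{-3}$. This time it is (\ref{long}) that gives $D(h_j)/h_j\ll V^2$. Lemma \ref{wirt} yields $\int_{\mathcal B}\phi(F)^2\ll c_1V$, whereas (\ref{lowerRH}) gives $\int_I\phi(F)^2\gg V$. As $\phi\leqslant1$, the set $I\setminus\mathcal B$ has measure $\gg V$ if $c_1$ is small. For $u$ in this set and $X=e^u$, the interval $[e^u,e^{u+\delta})$ contains $[X,X+c_1X/(\log X)^3]$. Since $V$ is any large number, (ii) follows. \qed

\subsection{Obtaining Theorem \ref{main}}

If RH is true, Theorem \ref{rh} applies. Otherwise we adopt the notation of Proposition \ref{propnot}, and take $\delta=e^{-11\eta V}$ and $J=\lceil4V\rceil$.

If $w\geqslant V/2$ and $E(w)\leqslant1$, then (\ref{RE}) shows that
\[
g(w)\leqslant Ce^{-(\sigma-1/2)w}\leqslant Ce^{-10\eta V}=:\kappa
\]
for an absolute constant $C$. Under the Main Assumption, the left side of (\ref{wirtineq}) is therefore at least
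\[
\|g^+\|_{L^2(I)}-\kappa\sqrt V\gg e^{-5\eta V}.
\]
By (\ref{uppernot}), the right side is $\ll V^2e^{-11\eta V/2}$. For large $V$ this is a contradiction.

We choose $V=(\log Y-1)/(1+\epsilon)$. Since $11\eta\leqslant\epsilon$, the inequality (\ref{conclusion}) gives
\[
\ell(Y)\geqslant e^{(1-2\epsilon)V}\geqslant Y^{1-3\epsilon}
\]
for all large $Y$. As $\epsilon$ may be arbitrarily small, the theorem is proved. \qed

\subsection{Obtaining Theorem \ref{num}}

We use two published results. Let $\omega=727.952018$ and $I=[\omega-0.00016,\omega+0.00016]$, and put $K(y)=\sqrt{\alpha/2\pi}\,e^{-\alpha y^2/2}$ with $\alpha=1.34\times10^{11}$. The computation of Chao and Plymen \cite{CP} shows that
\begin{equation}\label{chao}
\int_IK(u-\omega)\,ue^{-u/2}E(u)\,du\geqslant2\times10^{-4}.
\end{equation}
Of the kernel we need only that $0\leqslant K\leqslant10^6$ and $\int K\leqslant1$. Secondly, Schoenfeld \cite{Sch} showed on RH that for $x\geqslant2657$,
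\begin{equation}\label{schoen}
|\vartheta(x)-x|\leqslant\frac{\sqrt x\log^2x}{8\pi},\qquad|\pi(x)-\li(x)|\leqslant\frac{\sqrt x\log x}{8\pi}.
\end{equation}

Let $727\leqslant u\leqslant730$ and $x=e^u$, and define
\[
r(u):=ue^{-u/2}\Big(\pi(x)-\li(x)-\frac{\vartheta(x)-x}{\log x}\Big),\qquad g(u):=F(u)-1+r(u).
\]
The jumps of $r$ at the primes cancel, and between primes
\[
r'(u)=\Big(\frac1u-\frac12\Big)r(u)+\frac{\vartheta(x)-x}{u\sqrt x}.
\]
By (\ref{schoen}) we have $|r|\leqslant4.4\times10^4$, and hence $|r'|\leqslant3\times10^4$.

Next, $\psi(x)-\vartheta(x)=\sum_{k\geqslant2}\vartheta(x^{1/k})$. We apply (\ref{schoen}) to the term $k=2$ and the bound $\vartheta(y)\leqslant y\log y$ to the others. This gives $|\psi(x)-\vartheta(x)-\sqrt x|\leqslant u^2x^{1/3}$, whence
\[
|g(u)-ue^{-u/2}E(u)|\leqslant10^{-40}.
\]
In particular (\ref{kappa}) holds with $\kappa=10^{-5}$. From (\ref{chao}) and the Cauchy--Schwarz inequality,
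\begin{equation}\label{numlower}
10^{-4}\leqslant\int_IK(u-\omega)\,(g(u)-\kappa)^+\,du\leqslant10^3\,\|(g-\kappa)^+\|_{L^2(I)}.
\end{equation}

Take $\delta=10^{-30}$ and $J=1000$. Then $h_J<e^{-729}$, and $\log(2/h_j)\leqslant763$ for $j\leqslant J$. By (\ref{local}) and our bound for $r'$,
\[
\Big(\frac{D(h_j)}{h_j}\Big)^{1/2}\leqslant763\sqrt{2100}+3\times10^4\sqrt{h_j}\leqslant3.6\times10^4 .
\]
The right side of (\ref{wirtineq}) is thus at most $3.6\times10^{-8}$. Under the Main Assumption the left side would be at least $10^{-7}$, by (\ref{numlower}). So the Main Assumption is false. Since $e^a>1.39\times10^{316}$ and $e^{b+\delta}<1.4\times10^{316}$, the theorem follows from (\ref{conclusion}). \qed

\section{Estimation of the integrals}\label{integrals}

\subsection{Mean squares on RH}\label{squares}

The Fourier transform of $k(u)=(\sin(u/2)/(u/2))^2$ is $2\pi(1-|\nu|)^+$, and $k(u)>0.9$ for $|u|\leqslant1$. We insert the weight $k((u-u_0)/W)$, expand the square, and use $2|c_\gamma c_{\gamma'}|\leqslant|c_\gamma|^2+|c_{\gamma'}|^2$. For any finite sum over zeros this gives
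\begin{equation}\label{gall}
\int_{u_0-W}^{u_0+W}\Big|\sum_\gamma c_\gamma e^{i\gamma u}\Big|^2du\leqslant7W\sum_\gamma|c_\gamma|^2\,n_W(\gamma),
\end{equation}
where $n_W(t)$ is the number of ordinates within $1/W$ of $t$.

Rosser \cite{Ros} proved that for $T\geqslant2$,
\[
\Big|N(T)-\frac T{2\pi}\log\frac T{2\pi e}-\frac78\Big|\leqslant0.137\log T+0.443\log\log T+1.588 .
\]
Consequently $n_1(t)\leqslant5\log t$ for $t\geqslant14$. Recall also that $|\gamma|>14$ for every zero. By (\ref{gall}), the series
\begin{equation}\label{series}
-\sum_\rho\frac{e^{i\gamma u}}{\rho}
\end{equation}
converges in $L^2(V,V+1)$, uniformly for real $V$. On RH, von Mangoldt's explicit formula shows that its sum is $F(u)$ for almost all $u>0$. We use the series to define $F(u)$ for $u<0$.

It follows that (\ref{gall}) applies to $F(u+h)-F(u)$, with $|c_\gamma|\leqslant\min(h,2/|\gamma|)$. Taking $W=1$, we find that the left side of (\ref{local}) is at most
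\[
7\cdot2\cdot25\sum_{n\geqslant14}\log^2(n+1)\min(h,2/n)^2 .
\]
For $h\leqslant10^{-10}$, each of the ranges $n\leqslant2/h$ and $n>2/h$ contributes at most $3h\log^2(2/h)$ to this sum. This proves (\ref{local}).

For (\ref{long}) we use a standard consequence of Montgomery's pair correlation theorem \cite{Mon}: on RH, the number of pairs of ordinates in $(0,3T]$ with $|\gamma-\gamma'|\leqslant1/\log T$ is $O(T\log T)$. Divide $(0,3T]$ into cells of length $1/\log T$, the $i$th containing $N_i$ ordinates. Then $\sum N_i^2\ll T\log T$, and so
\[
\sum_{T<\gamma\leqslant2T}n_V(\gamma)\leqslant\sum_{|i-i'|\leqslant1+(\log T)/V}N_iN_{i'}\ll T\log T\Big(1+\frac{\log T}V\Big).
\]
By (\ref{gall}) with $W=V$, the left side of (\ref{long}) is
\[
\ll\sum_{T=2^i,\ i\geqslant3}\min(h,1/T)^2\,T\log T\,(V+\log T).
\]
The terms decay geometrically on either side of $T=1/h$, and (\ref{long}) follows.

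\subsection{The lower bound on RH}

The argument is the classical one of Littlewood and Ingham \cite{Ing2}: the series (\ref{series}) is unbounded near $u=0$, and almost periodicity reproduces its large values.

The definition of $F$ shows that $F(u)\to-\infty$ as $u\to0^+$. Since $\rho+\bar\rho=1$, we have almost everywhere
\[
F(u)+F(-u)=-\sum_\rho\frac{e^{i\gamma u}}{|\rho|^2}=O(1).
\]
Hence there is a number $0<a_0\leqslant1$ such that $F\geqslant3$ almost everywhere on $(-a_0,0)$. Thus $\|\phi(F)\|_{L^2(-1,0)}\geqslant\sqrt{a_0}$.

Choose a partial sum $F_0$ of (\ref{series}) with $\|F-F_0\|_{L^2(V,V+1)}\leqslant\sqrt{a_0}/6$ for all real $V$. A trigonometric polynomial is uniformly almost periodic. So there is an $A>1$ such that every interval $[V+1,V+A]$ contains a number $\tau$ with
\[
\sup_u|F_0(u+\tau)-F_0(u)|\leqslant\sqrt{a_0}/6 .
\]
For such $\tau$ we have $\|F(\cdot+\tau)-F\|_{L^2(-1,0)}\leqslant\sqrt{a_0}/2$. As $|\phi(y)-\phi(y')|\leqslant|y-y'|$, we deduce that $\|\phi(F)\|_{L^2(\tau-1,\tau)}\geqslant\sqrt{a_0}/2$. This gives (\ref{lowerRH}) with $c_0=a_0/4$, and Proposition \ref{propRH} is proved. \qed

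\subsection{The mean square when RH is false}

We now use the notation of Proposition \ref{propnot}, and set $R(u)=0$ for $u\leqslant0$. The classical estimate $\pi(x)-\li(x)\ll x^\Theta\log x$ (Theorem 30 of \cite{Ing}) and (\ref{RE}) give
\begin{equation}\label{Rbound}
R(u)\ll e^{(\Theta+\eta/2)u}.
\end{equation}
For $\re s>1$ the Euler product yields
\begin{equation}\label{laplace}
\int_0^\infty R(u)e^{-su}\,du=\frac{G(s)}s,\qquad G(s):=\log\frac{(s-1)\zeta(s)}s .
\end{equation}
By analytic continuation this remains true for $\re s\geqslant\sigma$.

Let $s$ have imaginary part $t$, with $|t|\geqslant2$ and $\sigma\leqslant\re s\leqslant2$. Every zero is at distance at least $\eta$ from $s$, so
\[
\frac{\zeta'}{\zeta}(s)=\sum_{|\gamma-t|\leqslant1}\frac1{s-\rho}+O(\log|t|)\ll\log|t|.
\]
Integrating from the line $\re s=2$, where $G$ is bounded, we get $G(\sigma+it)\ll\log(|t|+2)$ for all real $t$. By (\ref{laplace}) and Plancherel's theorem, the left side of (\ref{uppernot}) is at most
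\[
\frac1{2\pi}\int_{-\infty}^\infty|e^{ith}-1|^2\,\frac{|G(\sigma+it)|^2}{\sigma^2+t^2}\,dt\ll\int_0^\infty\min(h,1/t)^2\log^2(t+2)\,dt\ll h\log^2(2/h).
\]

\subsection{The lower bound when RH is false}

We use a Gaussian weight, as is customary in oscillation theorems (see for example \cite{Pin}). Fix a zero $\rho_0=\beta_0+i\gamma_0$ with $\beta_0>\Theta-\eta$, and let $m\geqslant1$ be its multiplicity. Put
\[
q(z)=z+\frac{z^2}4,\qquad H(u)=e^{-\beta_0u}e^{-(u-V)^2/V}.
\]
We shall show that $\int|R|H$ is fairly large, while $\int RH$ is tiny.

We first dispose of the range outside $I$. If $d=|u-V|\geqslant\epsilon V$, then $2\eta u\leqslant2\eta V+2\eta d\leqslant2d^2/(5V)$. By (\ref{Rbound}) we have $R(u)e^{-\beta_0u}\ll e^{2\eta u}$. Hence, for any fixed $C$,
\begin{equation}\label{tails}
\int_{[0,\infty)\setminus I}(1+u)^C|R(u)|H(u)\,du\ll e^{-\epsilon^2V/2}.
\end{equation}

\emph{Isolating the zero $\rho_0$.} The poles of $G'$ in $\re s>-1$ are simple, and lie at $0$ and at the non-trivial zeros. Only finitely many of them satisfy $\re q(s-\rho_0)\geqslant-1/5$. Choose a polynomial $Q$ with $Q(0)=1$ such that $Q(s-\rho_0)$ vanishes at all of these except $\rho_0$. It does not depend on $V$. Consider
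\[
M:=\frac1{2\pi i}\int_{(2)}G'(s)\,Q(s-\rho_0)\,e^{Vq(s-\rho_0)}\,ds .
\]
Move the line of integration to $\re s=-1/2$, crossing the critical strip at heights where $\zeta'/\zeta\ll\log^2|t|$. On the new line $\re q(s-\rho_0)\leqslant-3/4-(t-\gamma_0)^2/4$. The residue at $\rho_0$ is $m$, and the other residues sum to $O(e^{-V/5})$. Thus
\begin{equation}\label{M}
M=m+O(e^{-V/5}).
\end{equation}

On the other hand, (\ref{laplace}) gives $G'(s)=\int_0^\infty R(u)(1-su)e^{-su}\,du$. Substituting this and writing $z=s-\rho_0$, we obtain
\[
M=\int_0^\infty R(u)e^{-\rho_0u}\Big\{\frac1{2\pi i}\int\big(1-(\rho_0+z)u\big)Q(z)\,e^{(V-u)z+Vz^2/4}\,dz\Big\}\,du .
\]
The inner integral may be taken along any vertical line. On the line $z=2(u-V)/V+iy$ the exponent equals $-(u-V)^2/V-Vy^2/4$. So the expression in braces is $\ll(1+u)^Ce^{-(u-V)^2/V}$, with $C=1+\deg Q$. From (\ref{tails}) and (\ref{M}) we conclude that, for large $V$,
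\begin{equation}\label{absolute}
\int_I|R(u)|H(u)\,du\gg V^{-C}.
\end{equation}

\emph{The signed integral.} The same Gaussian integral and (\ref{laplace}) give
\[
\int_0^\infty R(u)H(u)\,du=\frac{\sqrt{\pi V}}{2\pi i}\int_{(\sigma)}\frac{G(s)}s\,e^{Vq(s-\beta_0)}\,ds .
\]
As $\zeta(s)$ has no zeros with $\re s>0$ and $|t|\leqslant14$, the function $G$ continues analytically to that region. Replace the part $|t|\leqslant10$ of the contour by the other three sides of the rectangle whose left side lies on $\re s=\beta_0-1/4$. On that left side $\re q(s-\beta_0)<-1/5$. On the rest of the new contour $|t|\geqslant10$ and $\re q(s-\beta_0)\leqslant1-t^2/4$. The whole expression is therefore $O(\sqrt V e^{-V/5})$.

By (\ref{tails}), the integral $\int_IRH$ is then exponentially small in $V$. Since $2R^+=|R|+R$, it follows from (\ref{absolute}) that $\int_IR^+H\gg V^{-C}$. On $I$ we have $H(u)\leqslant e^{-\sigma u}e^{4\eta V}$, because $\sigma-\beta_0\leqslant2\eta$. Hence
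\[
\int_Ig^+(u)\,du\gg V^{-C}e^{-4\eta V}.
\]
The Cauchy--Schwarz inequality now gives (\ref{lowernot}), and Proposition \ref{propnot} is proved. \qed

\end{document}
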